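# A closed-form decay law for quantized vortex rings and a mesh-independent mutual friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantized vortex ring in superfluid helium-4 (He II) shrinks through mutual friction with the normal fluid. Tang *et al.* filmed this decay and concluded from simulations that only a self-consistent two-way coupled model reproduces it [1]. Such comparisons have lacked an analytical solution that separates the friction law from the numerical mesh. Here we derive a closed-form decay law that covers both two-way models in current use. We prove that it follows from the nonlinear Navier–Stokes equation when the net friction is weak, with an error bound uniform in the resolution. The law shows that neither model converges to a finite decay rate: under mesh refinement, the decay time diverges logarithmically at a rate independent of the friction coefficients. A resolution-dependent coefficient removes this defect. We also obtain an inversion formula that turns a measured ring trajectory into mesh-independent friction parameters.

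---

Three descriptions of mutual friction are in common use. The Schwarz model prescribes the normal flow and takes its coefficients $\alpha,\alpha'$ from second-sound measurements [2]. The two-way (2W) model keeps these coefficients and lets the vortex drive the normal fluid [3]. The self-consistent two-way (S2W) model replaces them with the viscous drag on a cylinder and the Iordanskii force [4].

Tang *et al.* compared all three with images of decaying rings, using an 8 μm mesh, and selected S2W [1]. Kobayashi *et al.* extended the numerical comparison. They found that S2W is sensitive to resolution in counterflow, and they called for a friction model that behaves consistently under coarse-graining [5]. Recent work simulates S2W for Kelvin waves [6], while ring observations are still analysed with the Schwarz formula when a compact expression is needed [7].

Several ingredients of a solution are classical. Hall and Vinen showed that the normal fluid dragged along by a straight vortex adds a logarithm to the inverse friction [8, 9]. Swanson *et al.* worked out the resulting dependence on frequency and velocity [10]. The Stokes resistance of a slender torus [11] and the inertial correction for slender bodies [12] are known, and simulations of point particles correct for a similar self-induced flow [13]. In this work we solve the coupled ring problem, including curvature and normal-fluid inertia. We also bound the effects of the nonlinearity and of the wake left behind as the ring shrinks.

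## Coupling a vortex ring to the normal fluid

Consider a bare ring of radius $R$ at axial position $Z$ in unbounded He II, and write $X=(R,Z)$. Its self-induced speed is $U=(\kappa/4\pi R)[\ln(8R/a_0)-\tfrac12]$, where $\kappa$ is the circulation and $a_0$ is the core radius. Meridional vectors have components $(r,z)$, and $\mathsf J(b_r,b_z)=(-b_z,b_r)$.

The ring exerts a force $\rho_s\kappa f$ per unit length on the normal fluid. We represent finite resolution by spreading the line density $f$ with a Gaussian of standard deviation $\varepsilon$, which gives a field $S_Xf$. The normal velocity $u$, averaged with the same Gaussian at the ring, is $\bar u$. Both two-way models then read (see Methods)

$$
\partial_tu+u\cdot\nabla u+\nabla P=\nu\left(\nabla^2u+4\pi\sigma S_Xf\right),\qquad \nabla\cdot u=0, \tag{1}
$$

$$
\dot X=Ue_z+\mathsf Jf,\qquad Ue_z-\bar u=Wf,\qquad W=p-q\mathsf J. \tag{2}
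$$

Here $\mu$ is the viscosity, $\nu=\mu/\rho_n$ and $\sigma=\rho_s\kappa/4\pi\mu$. The models differ only in the inverse friction coefficients $p$ and $q$. At 1.65 K, $\sigma=0.715$, and $(p,q)$ is $(8.86,\,1.15)$ for 2W and about $(1.40,\,4.62)$ for S2W.

We measure the resolution by the equivalent radius $a=2e^{-\gamma/2}\varepsilon$, where $\gamma$ is Euler's constant. The ring Reynolds number $x=UR/\nu$ is about 2.7 for the rings of interest, so normal-fluid inertia must be kept.

## Decay law and model comparison

The steady linearized (Oseen) flow around a ring moving at speed $U$ gives $\bar u=Mf$, which defines a mobility matrix $M(R)$. Up to terms of order $(a/R)\ln(R/a)$,

$$
M=\sigma\begin{pmatrix}\ln\frac{8R}{a}-\frac52-h_1& h_\times\\[2pt] -h_\times&\ln\frac{8R}{a}+\frac12-h_0\end{pmatrix}, \tag{3}
$$

$$
h_n(x)=\int_0^{\pi/2}\cos 2n\theta\,\frac{1-e^{-x\sin\theta}}{\sin\theta}\,d\theta,\qquad h_\times=\frac{h_0}{x}-\frac{dh_0}{dx}.
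$$

Set $A_r=p+M_{rr}$, $A_z=p+M_{zz}$ and $B=q+M_{rz}$. Solving $(W+M)f=Ue_z$ gives the decay law

$$
\boxed{\;\dot R=-\alpha_eU,\quad \dot Z=(1-\alpha_e')U,\qquad
\alpha_e=\frac{A_r}{A_rA_z+B^2},\quad \alpha_e'=\frac{B}{A_rA_z+B^2}\;} \tag{4}
$$

Our main result is that the full time-dependent, nonlinear system obeys this law.

**Theorem.** Use units $R(0)=\nu=1$. Fix $\sigma$, the positive smooth function $U(R)$, and positive constants $R_1<1$, $\tau$, $p_{\min}$ and $\zeta_0$. Let $0<a\le R_1$, and let $W_0=p-q\mathsf J$ be constant with $p>0$. Suppose that the friction in Eq. (2) is $W(t)=p(t)-q(t)\mathsf J$, with $p(t)\ge p_{\min}$ and $|W(t)-W_0|\le\zeta\le\zeta_0$. Define

$$
\delta=\left|p+\sigma\ln(1/a)+iq\right|^{-1},\qquad f_*(R)=(W_0+M)^{-1}Ue_z .
$$

There are constants $C$ and $\delta_0$, independent of $a$, $p$ and $q$, such that for $\delta\le\delta_0$ every smooth, finite-energy, axisymmetric solution starting from $u=0$ satisfies

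$$
\left|X(t)-X(0)-\int_0^t\left(Ue_z+\mathsf Jf_*\right)dt'\right|\le C\left[\delta^{3/2}\sqrt{\ln(1/\delta)}+\zeta\delta\right]. \tag{5}
$$

This holds for $t\le\tau/\delta$, as long as $R_1\le R\le2$. The radius differs from the solution of Eq. (4) by a bound of the same form while both remain in that interval.

When $|q|\lesssim p+\sigma\ln(1/a)$, the ring loses a finite fraction of its radius in this time window. An order-one change in $M$ shifts the trajectory by order $\delta$. For small $\zeta$, the bound therefore establishes the constants and the functions $h_0,h_1,h_\times$ in Eq. (3), in addition to the logarithm.

The 2W model has $\zeta=0$. In S2W the drag coefficient depends logarithmically on the slip speed, and $\zeta$ is of order 0.1 over an observed decay. To meet the hypotheses at all times, we hold that coefficient fixed outside a wide range of slip speeds, such as 1 nm/s to 1 m/s.

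Now refine the mesh without changing the friction law. Then $\delta\sim1/[\sigma\ln(R(0)/a)]\to0$, and the theorem gives the time needed to shrink to $R_1$:

$$
t\sim\frac{\rho_s\kappa}{4\pi\mu}\,\ln\frac{R(0)}{a}\int_{R_1}^{R(0)}\frac{dR}{U(R)}\qquad(a\to0). \tag{6}
$$

This time diverges, and its leading term contains neither $p$ nor $q$. **In the continuum limit of either model, the ring does not shrink.** An increasingly concentrated force carries the adjacent normal fluid along with the vortex, and the slip that produces friction disappears.

Table 1 shows the effect at finite resolution for the best-characterized ring of Ref. [1].

**Table 1.** Eq. (4) at 1.65 K and $R=140.8$ μm. The Schwarz model has $\alpha=0.111$ and $\alpha'=0.014$.

| $a$ (μm) | 2W $\alpha_e$ | 2W $\alpha_e'$ | S2W $\alpha_e$ | S2W $\alpha_e'$ |
|---|---|---|---|---|
| 8 | 0.088 | 0.012 | 0.081 | 0.142 |
| 4 | 0.084 | 0.011 | 0.087 | 0.129 |
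| 2 | 0.081 | 0.010 | 0.090 | 0.117 |
| 1 | 0.078 | 0.010 | 0.092 | 0.106 |
| 0.1 | 0.069 | 0.007 | 0.091 | 0.076 |
| 0.001 | 0.056 | 0.005 | 0.078 | 0.042 |

For $a\lesssim4$ μm, the law reproduces the ordering seen in simulations [1, 5]: Schwarz rings shrink fastest and 2W rings slowest. The two-way models exchange places near $a=5$ μm.

The S2W rate also has a broad maximum. With $c=A_z-A_r=\sigma(3+h_1-h_0)$, Eq. (4) gives $\alpha_e\le1/(2B+c)=0.093$, with equality at $A_r=B$. The rate changes by only 3% between $a=2$ μm and $0.1$ μm. A refinement study of $R(t)$ in that range could be mistaken for convergence, although $\alpha_e'$ falls by a third.

The same equations supply the remedy. Resolution enters Eq. (4) only through $p-\sigma\ln a$. The law is therefore independent of resolution when

$$
p(a)=p_*+\sigma\ln(a/a_*),\qquad q=\text{constant}, \tag{7}
$$

where $p_*$ is the value at a reference radius $a_*$. A two-way code implements this by using the local coefficients $p/(p^2+q^2)$ and $q/(p^2+q^2)$ in place of $\alpha$ and $\alpha'$. Under this rule $\delta$ is also independent of $a$. By the theorem, the nonlinear solutions at any two resolutions with $p(a)\ge p_{\min}$ then have the same $R(t)$, up to the error in Eq. (5) and the small remainder in Eq. (3).

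The rule is also necessary within Eq. (4), because that equation can be inverted:

$$
A_r=\frac{\alpha_e(1-c\alpha_e)}{\alpha_e^2+\alpha_e'^2},\qquad
q=\frac{\alpha_e'(1-c\alpha_e)}{\alpha_e^2+\alpha_e'^2}-\sigma h_\times. \tag{8}
$$

The right-hand sides involve only material properties and the measured $R$, $\dot R$ and $\dot Z$. One ring trajectory thus determines both $p-\sigma\ln a$ and $q$ without a simulation.

Since $q$ is 1.15 for 2W and 4.62 for S2W, no change of $a$ turns one model into the other. The robust experimental signature is the translation speed at a known radius. For micrometre values of $a$, it lies about 1% below $U$ for 2W and 11–14% below $U$ for S2W.

## Other consequences

**Calibration without ring data.** Second sound of angular frequency $\omega$ measures $p$ at the radius $a_\omega=2e^{-\gamma}\sqrt{\nu/\omega}$ (see Methods). This is the Hall–Vinen effect [8–10], and it fixes Eq. (7) through $a_*=a_\omega$ and $p_*=\alpha/(\alpha^2+\alpha'^2)$. If the tabulated coefficients refer to 1–5 kHz, then $a_\omega=1.4$–$3.0$ μm. For the ring of Table 1, we obtain $\alpha_e=0.079$–$0.083$ and $\alpha_e'\approx0.010$. This shrinkage rate is about 27% below the Schwarz value.

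Tang *et al.* followed that ring for 0.89 s over a path of 1.12 mm [1]. For a bare ring with their fitted initial radius, the calibrated law gives a lifetime of about 0.98 s and a path of about 1.16 mm in the observation time. A Schwarz ring vanishes after 0.74 s. S2W at $a=2$ μm gives about 0.95 s and 1.1 mm. These estimates omit the tracers, and the two reported numbers alone do not separate the calibrated law from S2W.

**Comparison with published simulations.** Kobayashi *et al.* report lifetimes of 1.0 s (2W) and 0.9 s (S2W) for a 200 μm ring at 1.9 K, on a mesh of spacing $\Delta=8.3$ μm [5]. As an estimate for their single-cell coupling we take $a\approx0.2\Delta$, the equivalent radius of a node of the five-point Laplacian [14]. Eq. (4) then gives about 1.1 s and 1.0 s. The order and ratio agree, and both values are about 10% longer than reported.

**Double counting in S2W.** For large $x$, Eq. (3) gives $M_{zz}\to\sigma[\ln(4\nu/Ua)+\frac12-\gamma]$. With $a$ replaced by $a_0$ and $U$ by the slip speed, this is exactly the inverse cylinder drag used in S2W. That coefficient already contains the normal flow between $a_0$ and the length $\nu/U$. The Navier–Stokes solver then supplies the part between $a$ and $\nu/U$ a second time.

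## Discussion

Equation (4) replaces separate simulations of each friction model with one formula, valid at any ring Reynolds number for sufficiently small $\delta$. It also sharpens the conclusion of Ref. [1]. Agreement with a ring trajectory tests a friction law together with a resolution, and the quantities that the experiment determines are those in Eq. (8). For rings, Eq. (7) provides the consistency under coarse-graining sought in Ref. [5].

The theorem concerns a bare circular ring with Gaussian coupling. Assigning an equivalent $a$ to a particular grid code is an additional approximation. We have not evaluated $C$ or $\delta_0$. At $a=2$ μm and 1.65 K, $\delta$ is 0.08 for 2W and 0.16 for S2W, so Table 1 contains asymptotic predictions without certified error bars. In particular, the location of the crossing is approximate.

Which value of $q$ helium realizes remains an experimental question. If the mesh of Ref. [1] was equivalent to $a\approx2$ μm, its 2W calculation was close to the calibrated law. Its reported failure to fit the full time series would then indicate a real difference between ring and second-sound friction. Applying Eq. (8) to lightly decorated rings, with both radius and speed resolved, would measure that difference.

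## Methods

### Friction models

On meridional vectors, the cross product with the ring tangent is $-\mathsf J$. The Magnus balance is therefore $\dot X-Ue_z=\mathsf Jf$.

*2W model.* The friction law is $f=(\alpha+\alpha'\mathsf J)(Ue_z-\bar u)$, so

$$
p=\frac{\alpha}{\alpha^2+\alpha'^2},\qquad q=\frac{\alpha'}{\alpha^2+\alpha'^2}.
$$

Setting $\bar u=0$ gives the Schwarz model.

*S2W model.* With slip $w=\dot X-\bar u$, the law is $f=(d+n\mathsf J)w$ [4]. Here $n=\rho_n/\rho_s$ and $1/d=\sigma[\ln(4\nu/|w|a_0)+\frac12-\gamma]$. Since $Ue_z-\bar u=w-\mathsf Jf$,

$$
p=\frac{d}{d^2+n^2},\qquad q=1+\frac{n}{d^2+n^2}.
$$

### Ring mobility

We use units $R(0)=\nu=1$ here and in the proof. Let $\mathbb P$ be the projection onto divergence-free fields and $\langle\cdot,\cdot\rangle$ the $L^2(\mathbb R^3)$ product. For $0\le\eta\le1$, define

$$
\Phi^{\eta,V}b=4\pi\sigma(\eta-\nabla^2-V\partial_z)^{-1}\mathbb PS_Xb,\qquad M^{\eta,V}b=\overline{\Phi^{\eta,V}b}.
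$$

The Oseen mobility is $M=M^{0,U}$. Because $\langle S_Xb,u\rangle=2\pi R\,b\cdot\bar u$, we have $M^{\eta,-V}=(M^{\eta,V})^{\mathsf T}$.

Let $k$ and $k_z$ be the transverse and axial wavenumbers, and let $K^2=k^2+k_z^2$. The Fourier transform of $\mathbb PS_Xb$ is a unit vector, independent of $X$ and $b$, times

$$
2\pi R\,e^{-\varepsilon^2K^2/2-ik_zZ}\,\frac{kJ_0(kR)\,b_z+ik_zJ_1(kR)\,b_r}{K}. \tag{9}
$$

Writing $\Sigma=\eta+K^2-iVk_z$, we obtain

$$
M^{\eta,V}_{ij}=2\sigma R\int_0^\infty k\,dk\int_{-\infty}^\infty dk_z\,\frac{e^{-\varepsilon^2K^2}N_{ij}}{K^2\Sigma}, \tag{10}
$$

where $N_{zz}=k^2J_0^2$, $N_{rr}=k_z^2J_1^2$ and $N_{zr}=-N_{rz}=ikk_zJ_0J_1$.

*Stokes part.* We evaluate $M^{0,0}$ in real space. Consider a point at a small meridional offset $\xi$ from the ring, and let $\mathbf y$ join it to the ring element at azimuth $\vartheta$. Up to errors of order $(|\xi|/R)\ln(R/|\xi|)$,

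$$
\oint\frac{R\,d\vartheta}{y}=2\ln\frac{8R}{|\xi|},\qquad
\oint\frac{R\cos\vartheta\,d\vartheta}{y}=2\ln\frac{8R}{|\xi|}-4,
$$

$$
\oint\frac{y_z^2\,R\,d\vartheta}{y^3}=\frac{2\xi_z^2}{|\xi|^2},\qquad
\oint\frac{(\mathbf y\cdot e_r)(\mathbf y\cdot e_r')\,R\,d\vartheta}{y^3}=\frac{2\xi_r^2}{|\xi|^2}-2.
$$

Here $e_r$ and $e_r'$ are the radial vectors at the two ends of $\mathbf y$. The Stokeslet $\frac\sigma2(\mathsf I/y+\mathbf y\mathbf y/y^3)$ therefore gives the diagonal responses

$$
\sigma\left[\ln\frac{8R}{|\xi|}-3+\frac{\xi_r^2}{|\xi|^2}\right]\ \text{(radial)},\qquad
\sigma\left[\ln\frac{8R}{|\xi|}+\frac{\xi_z^2}{|\xi|^2}\right]\ \text{(axial)}.
$$

The two smoothings average these over a Gaussian $\xi$ of variance $2\varepsilon^2$ per component. The mean of $\ln|\xi|$ is $\ln2\varepsilon-\gamma/2=\ln a$, and each angular factor has mean $\frac12$. The off-diagonal entries vanish by reflection symmetry. This gives Eq. (3) with all $h=0$, in agreement with the torus results of Ref. [11].

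*Inertial part.* The integral for $M-M^{0,0}$ converges absolutely at $\varepsilon=0$, and setting $\varepsilon=0$ changes it by $O(\varepsilon/R)$. Put $\lambda=U/2$, $s=\sqrt{k^2+\lambda^2}$ and

$$
Q=|\Sigma|^2=[k_z^2+(s-\lambda)^2][k_z^2+(s+\lambda)^2].
$$

Then

$$
\int\frac{dk_z}{Q}=\frac{\pi}{2k^2s},\qquad \int\frac{k_z^2\,dk_z}{Q}=\frac{\pi}{2s},\qquad \int\frac{4\lambda^2k_z^2\,dk_z}{K^2Q}=\frac\pi k-\frac\pi s.
$$

The diagonal corrections are $-\pi\sigma R\int_0^\infty(1-k/s)J_n^2\,dk$, with $n=0$ for $zz$ and $n=1$ for $rr$. The off-diagonal entries are

$$
M_{rz}=-M_{zr}=\frac{\pi\sigma R}{\lambda}\int_0^\infty k\left(1-\frac ks\right)J_0J_1\,dk.
$$

We now use the standard identities

$$
J_n^2(kR)=\frac2\pi\int_0^{\pi/2}J_0(2kR\sin\theta)\cos2n\theta\,d\theta,\qquad
\int_0^\infty\left(1-\frac ks\right)J_0(ky)\,dk=\frac{1-e^{-\lambda y}}{y}.
$$

With $x=2\lambda R$, they turn the diagonal corrections into $-\sigma h_n$. Differentiating the first identity in $R$ at $n=0$, and the second in $y$, gives

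$$
M_{rz}=\frac\sigma x\int_0^{\pi/2}\frac{1-(1+x\sin\theta)e^{-x\sin\theta}}{\sin\theta}\,d\theta=\sigma h_\times .
$$

This completes Eq. (3).

### Estimates for the auxiliary flows

Let $\Lambda=\ln(1/a)$ and $\ell=\ln(2/\eta)$, with $0<\eta\le1$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_j$ for the $L^j$ norm, and $\|\cdot\|_{-1}$ for the norm dual to $\|\nabla\cdot\|$. Constants are uniform in $a$, $\eta$ and $R\in[R_1,2]$.

Set $\psi=\Phi^{1,0}b_1(R)$ and $\varphi=\Phi^{\eta,-U(R)}b_2(R)$, where $b_1$, $b_2$ and their derivatives are bounded. The derivative $\partial_X$ includes all dependence on $R$. We claim that

$$
\|\psi\|+\|\psi\|_3+\|\psi\|_4+\|\psi\|_{-1}+\|\partial_X\psi\|_{-1}\le C,\qquad \|\nabla\psi\|^2\le C(1+\Lambda), \tag{11}
$$

$$
\begin{gathered}
\|\varphi\|_3+\|\varphi\|_4+|\langle\psi,\varphi\rangle|+|\langle\psi,\partial_X\varphi\rangle|\le C,\\
\|\varphi\|^2\le C\ell,\qquad \|\varphi\|_{-1}^2+\|\partial_X\varphi\|_{-1}^2\le C\ell/\eta,
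\end{gathered} \tag{12}
$$

and that

$$
\begin{gathered}
M,\ M^{1,0}=\sigma\Lambda+O(1),\qquad |\partial_RM|+|\partial_RM^{1,0}|\le C,\\
|M^{\eta,U}-M|\le C\eta\ell.
\end{gathered} \tag{13}
$$

The Bessel functions and their derivatives are $O((1+k)^{-1/2})$. The squared modulus of Eq. (9), times the volume element, is therefore at most

$$
Ce^{-\varepsilon^2K^2}\frac{k}{1+k}\,dk\,dk_z. \tag{14}
$$

Each $\partial_X$ multiplies the amplitude bound by at most $C(1+K)$. This includes differentiation of $U$ in $\Sigma$, because $|k_z/\Sigma|\le1/U$.

*Large wavenumbers.* For $K>1$ we have $|\Sigma|\ge K^2$. The squared Sobolev norm $\dot H^j$ of either field is bounded by $C\int_1^\infty K^{2j-3}e^{-\varepsilon^2K^2}dK$. This is $O(1)$ for $j<1$ and $O(1+\Lambda)$ for $j=1$. The case $j=0$ also bounds the $\dot H^{-1}$ norms of the $X$-derivatives.

*Small wavenumbers.* For $K\le1$ and $\psi$, we have $|\Sigma|\ge1$, so all the required integrals are finite. For $\varphi$, put $m=\eta+k^2$. Then $|\Sigma|^2\ge m^2+U^2k_z^2$, and

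$$
\int\frac{dk_z}{m^2+U^2k_z^2}=\frac{\pi}{Um},\qquad
\int\frac{dk_z}{K^2(m^2+U^2k_z^2)}=\frac{\pi}{km(Uk+m)}.
$$

Integrating against $k\,dk$ gives $C\ell$ and $C\ell/\eta$, respectively. In addition,

$$
\iint_{K\le1}\frac{(k+|k_z|)\,k\,dk\,dk_z}{k^4+U^2k_z^2}\le C, \tag{15}
$$

which controls the $\dot H^{1/2}$ and $\dot H^{3/4}$ norms. Sobolev embedding gives the $L^3$ and $L^4$ bounds. The two pairings in Eq. (12) have integrands at most $C(1+K)/[K^2(1+K^2)]$, which is integrable against (14). This proves Eqs. (11) and (12).

*Mobilities.* The bound $|\Sigma^{-1}-K^{-2}|\le\min\{2K^{-2},\,C(1+K)K^{-4}\}$ shows that $M$ and $M^{1,0}$ differ from $M^{0,0}=\sigma\Lambda+O(1)$ by $O(1)$.

After rescaling, Eq. (10) depends only on $\varepsilon/R$, $VR$ and $\eta R^2$. The derivative $\varepsilon\partial_\varepsilon$ is bounded by $C\int\varepsilon^2Ke^{-\varepsilon^2K^2}dK\le C$. The $V$-derivative at $V=U$ is bounded using Eq. (15). The $\eta$-derivative at $\eta=1$ is an absolutely convergent integral. These three facts bound the $R$-derivatives.

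Finally, the integrand of $M^{\eta,U}-M$ is bounded by $\eta/(|\Sigma|\,|\Sigma-\eta|)$. The region $K>1$ contributes $C\eta$. By the Cauchy–Schwarz inequality in $k_z$, the remainder is at most $C\eta\int_0^1(\eta+k^2)^{-1/2}dk\le C\eta\ell$. This proves Eq. (13).

### Proof of the theorem

We combine a standard relative-energy estimate with an adjoint test flow. The matrix $p+\sigma\Lambda-q\mathsf J$ is $1/\delta$ times a rotation. By Eq. (13), for small $\delta$ the inverses of $W_0+M$ and $W_0+M^{1,0}$ are $O(\delta)$, as are their $R$-derivatives. Also $\sigma\Lambda\le1/\delta$.

*Step 1: the normal flow stays small.* Define

$$
f_b=(W_0+M^{1,0})^{-1}Ue_z,\qquad u_b=\Phi^{1,0}f_b,\qquad v=u-u_b,\qquad g=f-f_b.
$$

The field $u_b/\delta$ obeys Eq. (11). Equations (1) and (2) give

$$
\partial_tv+\mathbb P(u\cdot\nabla u)=\nabla^2v+4\pi\sigma\mathbb PS_Xg+u_b-\partial_tu_b,
$$

$$
\bar v=-Wg-(W-W_0)f_b .
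$$

Take the product of the first equation with $v$. The three resulting terms satisfy

$$
g\cdot\bar v\le-p_{\min}|g|^2+C\delta|g|,
$$

$$
|\langle u_b-\partial_tu_b,v\rangle|\le C\delta(1+|g|)\|\nabla v\|,
$$

$$
|\langle u\cdot\nabla u,v\rangle|=|\langle u\cdot\nabla v,u_b\rangle|\le\left(\|v\|_6\|u_b\|_3+\|u_b\|_4^2\right)\|\nabla v\|\le C\delta\|\nabla v\|^2+C\delta^2\|\nabla v\|.
$$

The second line uses $|\dot X|\le C(1+|g|)$. The third uses incompressibility and $\|v\|_6\le C\|\nabla v\|$. For small $\delta$, Young's inequality yields

$$
\frac{d}{dt}\|v\|^2+\|\nabla v\|^2+c_1|g|^2\le C\delta^2
$$

with a constant $c_1>0$. Initially $\|v\|\le C\delta$. Set $N=\delta+\|\nabla v\|$ and integrate to any $t\le\tau/\delta$:

$$
\|u(t)\|^2+\int_0^t\left(N^2+|f|^2\right)dt'\le C\delta,\qquad \int_0^t\|\nabla u\|^2dt'\le C. \tag{16}
$$

The second bound uses $\|\nabla u_b\|^2\le C\delta^2(1+\Lambda)\le C\delta$.

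*Step 2: identification of the force.* For a fixed unit vector $e$, choose

$$
\eta=\delta,\qquad b_2=\frac{1}{\delta R}(W_0+M)^{-\mathsf T}e,\qquad \varphi=\Phi^{\delta,-U}b_2.
$$

Both $b_2$ and its derivative are bounded, so Eq. (12) applies. Along the trajectory, $\partial_t\varphi=-U\partial_z\varphi+(\mathsf Jf)\cdot\partial_X\varphi$. Hence

$$
\partial_t\varphi+\nabla^2\varphi=\delta\varphi-4\pi\sigma\mathbb PS_Xb_2+(\mathsf Jf)\cdot\partial_X\varphi.
$$

Test Eq. (1) with $\varphi$, and use $\bar u=Ue_z-Wf$ and $M^{\delta,-U}=(M^{\delta,U})^{\mathsf T}$. This gives the exact identity

$$
8\pi^2\sigma R\,b_2\cdot\left[(W+M^{\delta,U})f-Ue_z\right]
=\frac{d}{dt}\langle u,\varphi\rangle+\langle u\cdot\nabla u,\varphi\rangle-\delta\langle u,\varphi\rangle-\langle u,(\mathsf Jf)\cdot\partial_X\varphi\rangle. \tag{17}
$$

Writing $u=u_b+v$, Eqs. (11) and (12) give

$$
|\langle u,\varphi\rangle|+|\langle u,\partial_X\varphi\rangle|\le CN\sqrt{\ell/\delta},
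$$

$$
|\langle u\cdot\nabla u,\varphi\rangle|\le\|\nabla u\|\left(\|v\|_6\|\varphi\|_3+\|u_b\|_4\|\varphi\|_4\right)\le CN\|\nabla u\|.
$$

By Eq. (16) and the Cauchy–Schwarz inequality,

$$
\int N\,dt'+\int|f|\,dt'\le C,\qquad \int N|f|\,dt'\le C\delta,\qquad \int N\|\nabla u\|\,dt'\le C\sqrt\delta.
$$

The boundary term is at most $\|u(t)\|\,\|\varphi\|\le C\sqrt{\delta\ell}$. Each term on the right of Eq. (17) therefore has a time integral of size at most $C\sqrt{\delta\ell}$.

By Eq. (13), the left side of Eq. (17) equals

$$
\frac{8\pi^2\sigma}{\delta}\,e\cdot(f-f_*)+O\big((\zeta+\delta\ell)|f|\big).
$$

Integrating and multiplying by $\delta$, we find

$$
\left|\int_0^t(f-f_*)\,dt'\right|\le C\left(\delta^{3/2}\sqrt\ell+\zeta\delta\right).
$$

Since $\dot X=Ue_z+\mathsf Jf$, this is Eq. (5). The function $f_*$ has Lipschitz constant $C\delta$, and $t\le\tau/\delta$, so Gronwall's inequality gives the statement about the radius. ∎

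For bounded $W(t)$ and $a\to0$, we have $f_*=Ue_z/(\sigma\Lambda)+O(\Lambda^{-2})$. In the slow time $t/\Lambda$, the radius therefore converges to the solution with velocity $-U(R)/\sigma$. This proves Eq. (6).

### Inversion of the decay law

Let $G=A_rA_z+B^2=A_r^2+cA_r+B^2$. Equation (4) gives

$$
\alpha_e^2+\alpha_e'^2=\frac{G-cA_r}{G^2}=\frac{1-c\alpha_e}{G}.
$$

Substituting $G$ into $A_r=\alpha_eG$ and $B=\alpha_e'G$ yields Eq. (8).

### Second-sound calibration

Consider an isolated straight vortex with a small force proportional to $e^{-i\omega t}$. In the transverse plane, the angular average of $\mathbb P$ is $\frac12$. For $\omega\varepsilon^2/\nu\ll1$, the linearized Eq. (1) gives the mobility

$$
\sigma\int_0^\infty\frac{Ke^{-\varepsilon^2K^2}\,dK}{K^2-i\omega/\nu}\simeq\sigma\left[\ln\frac{a_\omega}{a}+\frac{i\pi}{4}\right].
$$

This adds to $p$ and leaves $q$ unchanged. At 1.65 K, the imaginary part alters the in-phase coefficients by about 1% or less. Neglecting it, second sound measures $p+\sigma\ln(a_\omega/a)$, which equals $p(a_\omega)$ under Eq. (7).

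### Numerical values

We use $\kappa=9.97\times10^{-8}$ m²/s and the following rounded properties [15].

| $T$ (K) | $\rho_s$ (kg/m³) | $\rho_n$ (kg/m³) | $\mu$ (μPa s) | $\alpha$ | $\alpha'$ |
|---|---|---|---|---|---|
| 1.65 | 117.1 | 28.1 | 1.30 | 0.111 | 0.0144 |
| 1.9 | 84.4 | 61.0 | 1.35 | 0.206 | 0.0083 |

We take $a_0=1$ Å, or 1.3 Å for the comparison with Ref. [5]. The S2W coefficient is evaluated at a slip of about 0.5 mm/s.

For Table 1, $U=0.887$ mm/s and $x=2.70$. The power series of the integrals in Eq. (3) give $h_0=2.191$, $h_1=0.491$ and $h_\times=0.406$, so $c=0.929$.

Lifetimes and path lengths are approximate evaluations of $\int dR/(\alpha_eU)$ and $\int(1-\alpha_e')\,dR/\alpha_e$, with the logarithmically varying factors taken at their mean values. The lifetimes extrapolate Eq. (4) to $R=0$.

## Data availability

No experiments or simulations were performed for this work. All observed and simulated values are quoted from Refs. [1] and [5]. The other numbers are hand evaluations of the formulas above.
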